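\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times,fullpage,enumerate}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}

\renewcommand{\P}{\ensuremath{\mathcal{P}}}
\newcommand{\MP}{\ensuremath{M_\P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Release}{\textsc{Release}}
\newcommand{\Insert}{\textsc{Insert}}
\newcommand{\Split}{\textsc{Split}}
\newcommand{\incompatible}{\texttt{incompatible}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\begin{document}
\title{Faster Compatibility Testing for Rooted Phylogenetic Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A collection $\P$ of rooted phylogenetic trees on overlapping sets of species is compatible if a single tree displays all of them. We show how to test compatibility, and build such a tree, in $O(\MP \log n)$ expected time, where $\MP$ is the total size of the trees and $n$ is the number of species. The answer is always correct, and the bound holds for trees of any degree. It improves on the $O(\MP \log^2 \MP)$ bound of Deng and Fern\'andez-Baca, and on the $O(\MP \log \MP (\log\log \MP)^2)$ expected bound that their method gives with the fastest known dynamic connectivity structure. The main ingredient is a new structure that maintains the components of any graph with $n$ vertices and $m$ edges under edge deletions in $O((n+m)\log n)$ expected total time.

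For trees with at most $\Delta$ children per node, and any fixed $\eps>0$, we also obtain expected time $O(\MP \log \Delta + n^{1+\eps})$. This is linear, and hence optimal, for trees of bounded degree whenever $\MP \ge n^{1+\eps}$.
\end{abstract}

\section{Introduction}

Large phylogenies are rarely inferred from a single data set, because few characters have been sampled across all the species involved. A common alternative is to infer many smaller trees and then merge them into a supertree \cite{Baum,Ragan}. The first thing to ask of such trees is whether they contradict one another. Let $\P=\{T_1,\dots,T_k\}$ be rooted phylogenetic trees whose species sets may differ. A tree \emph{displays} $T_i$ if discarding the species absent from $T_i$ and contracting some edges turns it into $T_i$. In the \emph{tree compatibility problem} we must find a tree that displays every $T_i$, or report that none exists.

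Let $\MP$ count the nodes and edges of all the input trees, and let $n$ be the number of species. We solve the problem in $O(\MP\log n)$ expected time, however resolved or unresolved the trees are. For trees of bounded degree, we solve it in $O(\MP+n^{1+\eps})$ expected time for every fixed $\eps>0$. Both algorithms are of Las Vegas type: randomness affects the running time but never the answer.

\paragraph{Previous work.}
The first polynomial-time solution is the \textsc{Build} algorithm of Aho et al.\ \cite{Aho}; the unrooted version of the problem is NP-hard \cite{Steel}. Henzinger, King, and Warnow \cite{HKW} implemented \textsc{Build} by tracking the components of a graph under edge deletions. For binary trees, they obtained deterministic time $O(\min\{\MP\sqrt n,\ \MP+n^2\log n\})$ and randomized time $O(\MP\log^3 n)$. Algorithms for incomplete directed perfect phylogeny \cite{Peer,BBG} apply to trees of any degree, but work on a matrix with $\Theta(n\MP)$ entries.

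Deng and Fern\'andez-Baca \cite{DF} gave the first near-linear bound for arbitrary degrees, $O(\MP\log^2\MP)$. Their algorithm performs $O(\MP)$ updates on the dynamic connectivity structure of Holm, de Lichtenberg, and Thorup \cite{HDT}, plus $O(\MP\log\MP)$ other work. Substituting the structure of Wulff-Nilsen \cite{WN} gives deterministic time $O(\MP\log^2\MP/\log\log\MP)$. Substituting that of Huang et al.\ \cite{HHKPT} gives expected time $O(\MP\log\MP(\log\log\MP)^2)$. To our knowledge, these are the best previous bounds for general inputs.

Faster structures are known when edges are only deleted and the graph is not too sparse. For $n$ vertices and $m$ edges, Thorup \cite{Thorup} achieves total time $O(m\log(n^2/m)+n\log^3 n(\log\log n)^2)$, and Aamand et al.\ \cite{Aamand} achieve $O(m+n\log^7 n)$ with a Monte Carlo algorithm. These can be used to test compatibility in $O(\MP\log n)$ expected time once $\MP/n$ exceeds a suitable power of $\log n$. They give no gain when the average species occurs in only a few trees. Nor do they directly give linear time on dense inputs, since deciding \emph{which} edges to delete also costs a logarithmic factor.

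\paragraph{Our contributions.}
The $O(\MP\log n)$ bound (Theorem~\ref{thm:main}) rests on a decremental connectivity structure with $O((n+m)\log n)$ expected total time at every density (Theorem~\ref{thm:dec}). The structure sets aside loops and pendant edges and colors the other edges red or blue at random. It then recurses on the red edges, and on the blue edges with the red components contracted. Sampling and contraction are central to \cite{KKT,Thorup,Aamand}, where progress comes from the graph being dense. We show that our recursion has linear expected total size even on sparse graphs. The reason is that two large components of a random subgraph are seldom joined by many edges. This idea comes from percolation theory: it is due to Aizenman, Kesten, and Newman \cite{AKN}, and also underlies Hutchcroft's two-ghost inequality \cite{Hutchcroft}. We prove the form we need, which covers an entire deletion sequence.

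Our second bound is $O(\MP\log\Delta+n^{1+\eps})$, where $\Delta$ bounds the number of children of a node (Theorem~\ref{thm:dense}). For binary trees, and in particular for rooted triples, it gives linear expected time from $\MP\ge n^{1+\eps}$ onwards; the bound of \cite{HKW} is linear only from $\MP\ge n^2\log n$. Here the main tool lists the edges leaving a vertex set without scanning the edges inside it. It uses random cluster centers, in the manner of spanner algorithms \cite{BS,BKS}.

We do not achieve linear time on all inputs. We do show that $O(\MP\log n)$ is optimal when species names can only be compared (Theorem~\ref{thm:lower}).

\paragraph{Contents.}
Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:test} recasts compatibility testing as a process of edge deletions. Section~\ref{sec:impl} develops the connectivity structure and proves the $O(\MP\log n)$ bound. Section~\ref{sec:dense} treats dense inputs. Section~\ref{sec:disc} gives the lower bound and the questions that remain.

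\section{Preliminaries}\label{sec:prelims}

We abbreviate $\{1,\dots,r\}$ to $[r]$, and take logarithms to base $2$. Our model is a RAM with words of logarithmic size and a source of random bits.

\paragraph{Phylogenetic trees.}
A \emph{phylogenetic tree} $T$ is a rooted tree in which no node has exactly one child and whose leaves carry distinct species. The \emph{cluster} $L(v)$ of a node $v$ is the set of species at or below $v$, and $L(T)$ is the cluster of the root. A node is \emph{inner} if it is neither the root nor a leaf. Formally, $T$ \emph{displays} $T'$ if, for every node $v$ of $T'$, some cluster $C$ of $T$ satisfies $C\cap L(T')=L(v)$.

\paragraph{Profiles and compatibility.}
A \emph{profile} is a collection $\P=\{T_1,\dots,T_k\}$ of phylogenetic trees. It is \emph{compatible} if some phylogenetic tree displays each of its members. Until Section~\ref{sec:disc}, the species occurring in $\P$ are the integers in $[n]$, where $n\ge2$.

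\paragraph{Dividing sets.}
We often pay for dividing a set in proportion to the smaller part. If sets are only divided, each of $n$ elements is in a smaller part at most $\log n$ times. The following standard variant allows sets to grow.

\begin{lemma}\label{lm:half}
Consider a family of disjoint sets, initially empty, with at most $N\ge2$ elements in all. An \emph{addition} puts one element into a new or existing set; the element is either new or taken from a singleton, which disappears. A \emph{division} replaces a set by two nonempty parts. If there are $q$ additions, then the sizes of the smaller parts of all divisions sum to $O(q\log N)$.
\end{lemma}

\begin{proof}
The sum of $|C|\log|C|$ over all sets $C$ starts at $0$ and is never negative. An addition raises it by at most $\log N+2$. A division into parts of sizes $a\le b$ lowers it by at least $a$.
\end{proof}

Each edge of a graph has two \emph{darts}, one at each end. Suppose a component has just fallen into two parts, and we know a vertex of each. An \emph{alternating search} \cite{ES} explores both parts, examining one dart from each in turn, until one part is exhausted. If the part with fewer darts has $a$ of them, the search finds it in $O(a+1)$ time.

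\section{Testing Compatibility}\label{sec:test}

Our procedure is a version of \textsc{Build}. It follows \cite{HKW} in using a graph on the species, and \cite{DF} in its rule for unresolved nodes.

Each node $v$ of an input tree has a \emph{representative} $\rho(v)\in L(v)$. A leaf is represented by its species, and any other node by the representative of its first child. An inner node $v$ with children $v_1,\dots,v_d$ \emph{owns} the edges $\rho(v_1)\rho(v_j)$, for $2\le j\le d$. The multigraph $G_\P$ has vertex set $[n]$. It consists of all owned edges and a path of $n-1$ \emph{temporary} edges through all the species. Thus $G_\P$ is connected and has $O(\MP)$ edges.

\Release\ (Algorithm~\ref{alg:release}) deletes edges from a copy $G$ of $G_\P$. An inner node $v$ is \emph{free} if the component of $G$ containing $\rho(v)$ contains the representative of no sibling of $v$. Free nodes are the counterparts of the semi-universal nodes of \cite{Peer,DF}. Components only shrink, so a free node stays free.

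The algorithm records the history of the components in a tree $T$, whose leaves correspond to the current components. When a deletion divides a component, its leaf receives two children, one for each part.

\begin{algorithm}[t]
\DontPrintSemicolon
\KwIn{A profile $\P$.}
\KwOut{A tree displaying every member of $\P$, or \incompatible.}
Let $G=G_\P$, and let $T$ be a single node\;
Delete the temporary edges from $G$, one at a time\;
\While{some free node $v$ has not been released}{
  \emph{Release} $v$: delete from $G$ the edges owned by $v$, one at a time\;
}
\lIf{every inner node has been released}{\Return $T$}
\Return \incompatible\;
\caption{$\Release(\P)$}\label{alg:release}
\end{algorithm}

While the edges owned by $v$ are present, no child of $v$ is free. Moreover, the edges owned by $v$ and its descendants connect $L(v)$. This gives the following.

\begin{observation}\label{obs:intact}
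Until an inner node $v$ is released, none of its descendants is released, and $L(v)$ lies within one component of $G$.
\end{observation}

\begin{theorem}\label{thm:correct}
If $\P$ is compatible, $\Release(\P)$ returns a tree that displays every member of $\P$. Otherwise it returns \incompatible.
\end{theorem}

\begin{proof}
Suppose $T$ is returned. All edges have been deleted, so $T$ is a phylogenetic tree on $[n]$ whose clusters are the sets that were components at some time. Fix $i\in[k]$. For an inner node $v$ of $T_i$, let $C_v$ be the component of $\rho(v)$ just before $v$ is released. For the root, let $C_v=[n]$. Since singletons are clusters of $T$, it suffices to show that $C_v\cap L(T_i)=L(v)$. This holds at the root, and we proceed by induction on depth.

Let $v$ be an inner node with parent $w$. By Observation~\ref{obs:intact}, $L(v)\subseteq C_v\subseteq C_w$, so $C_v\cap L(T_i)\subseteq L(w)$. Consider a sibling $u$ of $v$ just before $v$ is released. If $u$ is a leaf or is unreleased, then $L(u)$ lies in the component of $\rho(u)$, which differs from $C_v$ because $v$ is free. If $u$ was released earlier, then $L(u)\subseteq C_u$ and $\rho(v)\notin C_u$, so $C_u$ and $C_v$ are disjoint. In both cases $L(u)\cap C_v=\emptyset$. Hence $C_v\cap L(T_i)=L(v)$.

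Now suppose \incompatible\ is returned, although some tree $T^*$ displays every member of $\P$. The final graph has a component $C$ containing an edge. Let $z$ be the lowest node of $T^*$ with $C\subseteq L(z)$. As $C$ is connected, one of its edges, $ab$, joins the clusters of two different children of $z$. Every cluster of $T^*$ that contains $a$ and $b$ therefore contains $C$. The owner $v$ of $ab$ is an unreleased node of some $T_i$, so it is not free, and it has a sibling $u$ with $\rho(u)\in C$. Thus every cluster of $T^*$ that contains $L(v)$ also contains $\rho(u)\in L(T_i)\setminus L(v)$. This contradicts the assumption that $T^*$ displays $T_i$.
\end{proof}

\section{Implementation}\label{sec:impl}

We merge the parallel edges of $G_\P$ by radix sorting, and delete a merged edge when its last copy goes. Then $G$ is a simple graph with $O(\MP)$ edges. Two tasks remain.
\begin{enumerate}[(T1)]
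\item After each deletion, decide whether a component was divided. If so, list the vertices of a part that has at most half of them. We call this the \emph{light part}.
\item After each division, find the nodes that have become free, and append them to a queue of nodes awaiting release.
\end{enumerate}
Given the light parts, maintaining $T$ takes $O(n\log n)$ time. Most of this section concerns (T1).

\paragraph{Splitting vertices.}
We replace edge deletion by a more general operation. View a graph $H$ as a set of edges together with a partition of their darts into nonempty sets, the vertices. Loops and parallel edges are allowed. A \emph{tip} is a vertex with exactly one dart. Starting from the empty graph, we support two operations.
\begin{itemize}
\item $\Insert(f)$ adds a new edge $f$, either as a loop at a vertex $X$ or as an edge from a new tip to a vertex $X$. Here $X$ is new, or is an old vertex specified by one of its darts.
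\item $\Split(S)$ takes a nonempty proper subset $S$ of a vertex $X$ and replaces $X$ by the two vertices $S$ and $X\setminus S$. It returns true if and only if they are still connected.
\end{itemize}

An edge is \emph{eligible} if it is not a loop and neither of its ends is a tip. An edge is \emph{dormant} when inserted. It is \emph{activated} during the operation that first makes it eligible, and it stays \emph{active} afterwards. On activation, a fair coin colors it red or blue. A \emph{red component} is a component of the graph that has all vertices of $H$ but only the red edges. We derive two graphs from $H$. The graph $H_0$ consists of the red edges, with two darts in the same vertex when they are so in $H$. The graph $H_1$ consists of the blue edges, with two darts in the same vertex when they lie in the same red component.

The structure $D$ for $H$ has two children, $D_0$ and $D_1$, of the same kind, created when first needed. It maintains two invariants.
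\begin{enumerate}[(D1)]
\item Every dormant edge is a loop or has a tip as an end.
\item $D_0$ represents $H_0$, and $D_1$ represents $H_1$.
\end{enumerate}
Each dart points to its vertex, and each vertex to its red component. A vertex stores its size and doubly linked lists of its dormant, red, and blue darts. A red component stores such a list of its blue darts.

A tip cannot be an interior vertex of a path, so (D1) implies the following.

\begin{observation}\label{obs:path}
A simple path in $H$ between two vertices that contain active darts uses only active edges.
\end{observation}

We always activate an edge $g$ just \emph{before} the change that makes it eligible, when it is still a loop or still ends at a tip. To do so, we color $g$ and call $\Insert(g)$ on the corresponding child. This call is legal. If $g$ is a loop of $H$, it is a loop in the child. If $g$ ends at a tip, that tip is a red component by itself and has no other dart, so it gives a new tip in the child. In the latter case, if $g$ is red, the tip also joins the red component of the other end, which leaves $H_1$ unchanged. The lists tell us which vertex of the child, if any, receives $g$. Apart from the recursive call, activation takes $O(1)$ time.

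To perform $\Insert(f)$, we check whether $X$ is an old tip whose edge $g$ is dormant and has an end that is not a tip. If so, we activate $g$. We then add $f$ as a dormant edge. Algorithm~\ref{alg:split} performs $\Split$.

\begin{algorithm}[t]
\DontPrintSemicolon
\KwIn{A nonempty proper subset $S$ of a vertex $X$.}
\KwOut{Whether the two parts of $X$ are connected after the split.}
\lIf{$|S|>|X|/2$}{replace $S$ by $X\setminus S$}\label{ln:swap}
Let $S'=X\setminus S$, and let $F$ be the set of loops with one dart in each of $S$ and $S'$\;\label{ln:F}
\lIf{$|S|\ge2$}{activate every edge of $F$}\label{ln:act}
Let $r=b=\text{false}$\;
\lIf{both $S$ and $S'$ contain red darts}{$r=D_0.\Split(\text{red darts of }S)$}
Replace $X$ by $S$ and $S'$\;\label{ln:replace}
\lIf{$r$}{\Return true}
The red component of $X$ now has two parts. Search them alternately along red edges, examining all darts of the vertices reached, to find the part $Z$ with fewer darts\;\label{ln:search}
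Make $Z$ a separate red component\;
\lIf{both parts contain blue darts}{$b=D_1.\Split(\text{blue darts of }Z)$}\label{ln:blue}
\Return ($b$ or $F\ne\emptyset$)\;
\caption{$\Split(S)$}\label{alg:split}
\end{algorithm}

A structure holding only one edge activates nothing, and with probability $1$ any two edges eventually receive different colors if both keep being activated. So the recursion is finite, and we may reason by induction on it.

\begin{lemma}\label{lm:ds}
Both operations preserve (D1) and (D2), and $\Split$ returns the correct answer. Suppose $N$ edges are inserted into $D$ altogether. Excluding recursive calls, $D$ spends $O(N\log 2N)$ time, plus time linear in the total size of the $\Split$ arguments it receives. The $\Split$ arguments it passes to its children have total size $O(N\log 2N)$.
\end{lemma}

\begin{proof}
An insertion enlarges at most one old vertex, so the only edge it can make eligible is $g$. A split enlarges no vertex, so it can make eligible only the edges of $F$. It does so exactly when $|S|\ge2$, since $|S'|\ge|S|$. This proves (D1).

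For (D2), note that a split changes $H_0$ exactly when both $S$ and $S'$ contain red darts. Thus $r$ tells whether $S$ and $S'$ remain in one red component. If they do, $H_1$ is unchanged. If they do not, $H_1$ changes exactly as in line~\ref{ln:blue}.

It follows that $r$ or $b$ is true if and only if $S$ and $S'$ are joined by active edges. If $F\neq\emptyset$, they are adjacent. If $F=\emptyset$, a simple path between them has no dormant edge. Indeed, such an edge was not a loop before the split, so it ended at a tip. That tip is not $X$, so it would be an interior vertex of the path. Hence the answer is correct.

Line~\ref{ln:swap} takes time linear in the argument. Lines \ref{ln:F}--\ref{ln:replace} take $O(|S|)$ time, where $S$ is now the smaller part. Lines \ref{ln:search}--\ref{ln:blue} take time linear in the number of darts of $Z$. These two quantities also bound the arguments passed to the children. Apply Lemma~\ref{lm:half} to the vertices and to the red components, both viewed as sets of darts. There are at most $2N$ additions in the first case and $3N$ in the second, which gives the stated bounds.
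\end{proof}

\paragraph{Counting activations.}
Fix a sequence of operations for the root structure, consisting of the insertion of $\mu$ loops at a single vertex followed by splits. There are fewer than $2\mu$ splits. Let $\Gamma_t$ be the graph at the root after $t$ of them. We shall show that the expected number of activations in the entire recursion is $O(\mu)$.

For the analysis, give each edge $f$ an independent uniform weight $w(f)\in[0,1)$, and use its binary digits as the successive colors of $f$, with $0$ for red. A structure at depth $j$ then corresponds to a dyadic interval $J$ of length $2^{-j}$, and holds only edges with weights in $J$. We denote it by $D_J$. A \emph{$p$-component} of $\Gamma_t$ is a component of the graph formed by all vertices of $\Gamma_t$ and the edges of weight less than $p$. We identify it with the set of \emph{all} darts in its vertices.

\begin{lemma}\label{lm:cond}
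Let $J=[p,q)$. If $f$ is activated in $D_J$, then, for some $t$, the darts of $f$ lie in different $p$-components of $\Gamma_t$, each of which contains a dart of another edge with weight in $J$.
\end{lemma}

\begin{proof}
While the root handles the $t$th split, each structure receives zero or more insertions and then at most one split. This follows by induction on depth. Let $H_J^-$ be the graph of $D_J$ after those insertions, and let $H_J^+$ be its graph at the end. Let $(H_J,\Gamma)$ stand either for $(H_J^-,\Gamma_{t-1})$ throughout or for $(H_J^+,\Gamma_t)$ throughout.
\begin{quote}
\textbf{Claim.} \emph{For every $x\in[p,q]$, two darts of $H_J$ lie in the same $x$-component of $\Gamma$ if and only if their vertices are joined in $H_J$ by edges of weight less than $x$.}
\end{quote}
At the root, this is the definition. Assume it for $J$, and let $y$ be the midpoint of $J$. Both (D1) and (D2) hold for $H_J$, provided that in $H_J^-$ we count the loops activated in line~\ref{ln:act} as active. The darts of the children are active in $H_J$, so by Observation~\ref{obs:path} we need only consider paths of active edges. For $x\le y$, those of weight less than $x$ are red, which gives the claim for the red child. For $x\ge y$, they comprise all the red edges and the blue edges of weight less than $x$, which gives the claim for the blue child.

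Taking $x=p$ shows that two darts of $H_J$ share a vertex exactly when they share a $p$-component of $\Gamma$. An edge activated by an insertion is eligible in $H_J^-$, and an edge activated by a split is eligible in $H_J^+$. The lemma follows.
\end{proof}

Now fix $p\in(0,1)$. Call an edge \emph{open} if its weight is less than $p$, and \emph{closed} otherwise. Let $X_t$ and $Y_t$ be the vertices created by the $t$th split, and let $A_t$ and $B_t$ be their $p$-components in $\Gamma_t$. If $A_t\ne B_t$, let $s_t=\min\{|A_t|,|B_t|\}$, and let $K_t$ be the set of edges with one dart in each. Otherwise, let $s_t=0$ and $K_t=\emptyset$. The sets $K_t$ are disjoint and consist of closed edges.

We use the maximal form of Hoeffding's inequality \cite{Hoeffding}. If $\xi_1,\xi_2,\dots$ are independent $0/1$ variables of mean $p$, and $\lambda>0$, then the probability that $\sum_{i\le\nu}(\xi_i-p)\ge\lambda$ for some $\nu\le a$ is at most $\exp(-2\lambda^2/a)$. The same holds for the lower tail. The next lemma is our version of the argument of \cite{AKN}.

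\begin{lemma}\label{lm:touch}
For every $t$ and all $a,\kappa>0$,
\[
\Pr[\,s_t\le a \text{ and } |K_t|\ge\kappa\,]\le 4\exp\bigl(-p^2\kappa^2/(2a)\bigr).
\]
\end{lemma}

\begin{proof}
By symmetry, it suffices to bound by half this amount the probability that $A_t\ne B_t$, $|A_t|\le a$, and $|K_t|\ge\kappa$. Let $\nu$ be the number of edges with a dart in $A_t$, and let $\omega$ be the number of these that are open. On the event in question, $\nu\le a$.

We reveal $A_t$ in two ways. In the first, we start from $X_t$ and repeatedly test whether an untested edge at a reached vertex is open, crossing it if so. This makes $\nu$ tests, of which $\omega$ succeed. In the second, we begin by exploring $B_t$ from $Y_t$ in this manner. If $X_t$ was not reached, we then explore from $X_t$, skipping the edges already tested. The skipped edges are those of $K_t$, which are closed. So this last stage makes $\nu-|K_t|$ tests, of which $\omega$ succeed.

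In the first exploration, and in the last stage of the second, each test concerns a fresh edge. The outcomes of each, padded with extra coin tosses after it stops, are therefore independent $0/1$ variables of mean $p$. If $|K_t|\ge\kappa$, then
\[
\omega-p\nu\le-p\kappa/2 \qquad\text{or}\qquad \omega-p(\nu-|K_t|)\ge p\kappa/2,
\]
because the two left-hand sides differ by $p|K_t|$. Each alternative is a deviation within the first $a$ outcomes, and has probability at most $\exp(-p^2\kappa^2/(2a))$.
\end{proof}

\begin{lemma}\label{lm:large}
If $\sigma\ge1$ and $p\ge\sigma^{-1/12}$, then $\mathbb{E}\bigl[\sum_{t:\,s_t>\sigma}|K_t|\bigr]=O(\mu\sigma^{-1/3})$, with an absolute implied constant.
\end{lemma}

\begin{proof}
For $a=2\sigma,4\sigma,\dots$, consider the splits with $a/2<s_t\le a$. The $p$-components that ever occur form a binary tree under inclusion. Its minimal members with more than $a/2$ darts are disjoint, so there are at most $4\mu/a$ of them. Hence at most $4\mu/a$ splits have $s_t>a/2$. Those with $|K_t|<a^{2/3}$ contribute at most $4\mu a^{-1/3}$ to the sum.

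For the others, we use $|K_t|\le s_t\le a$ and Lemma~\ref{lm:touch}. Since $p^2\ge a^{-1/6}$, their expected contribution is at most
\[
2\mu\cdot a\cdot4\exp(-a^{1/6}/2)=O(\mu a^{-1/3}).
\]
Summing over $a$ completes the proof.
\end{proof}

\begin{lemma}\label{lm:act}
The expected number of activations at depth $j$ is $O(\mu\,2^{-j/24})$.
\end{lemma}

\begin{proof}
Let $\delta=2^{-j}$, $\sigma=\delta^{-1/2}$, and $\gamma=\delta^{1/24}=\sigma^{-1/12}$. The dyadic intervals $J=[p,p+\delta)$ with $p<\gamma$ or $p>1-\gamma$ have total length at most $3\gamma$. They account for at most $3\gamma\mu$ activations in expectation.

Take any other $J$, and condition on the set of edges that are open for its left endpoint $p$. This determines every $A_t$, $B_t$, and $K_t$. The closed edges now have their weights in $J$ independently, each with probability $\eta=\delta/(1-p)\le\delta/\gamma$.

There is initially one $p$-component, and $p$-components are only ever divided. So, by Lemma~\ref{lm:cond}, an edge $f$ activated in $D_J$ belongs to some $K_t$, and the smaller of $A_t$ and $B_t$ contains a dart of another edge with weight in $J$. Also, $w(f)\in J$. For a given $f\in K_t$, these conditions hold with probability at most $\sigma\eta^2$ if $s_t\le\sigma$, and at most $\eta$ in any case. By Lemma~\ref{lm:large}, the expected number of activations in $D_J$ is at most $\mu\sigma\eta^2+O(\eta\mu\sigma^{-1/3})$. Summing over at most $1/\delta$ intervals gives
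\[
O\bigl(\mu\sigma\delta/\gamma^2+\mu\sigma^{-1/3}/\gamma\bigr)=O\bigl(\mu\delta^{5/12}+\mu\delta^{1/8}\bigr)=O(\mu\gamma).\qedhere
\]
\end{proof}

\paragraph{Running time.}
We can now carry out (T1), for any graph.

\begin{theorem}\label{thm:dec}
There is a Las Vegas structure that processes any sequence of edge deletions in a simple graph with $n\ge2$ vertices and $m$ edges in $O((n+m)\log n)$ expected total time. It reports the light part of every division and answers connectivity queries in $O(1)$ time. Each deletion may depend on the earlier outputs.
\end{theorem}

\begin{proof}
Add a loop at every vertex, and let $\mu=n+m$. Insert all $\mu$ edges into the root structure as loops at one vertex, and form the given graph by $n-1$ splits. To delete an edge $xy$, split off its dart at $x$; the added loop makes this a proper subset. The edge now hangs from $y$ and plays no further role in connecting the original vertices. The answer to the split tells whether $x$ and $y$ remain connected.

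The arguments given to the root have total size $O(\mu)$. Every insertion below the root comes from an activation. By Lemma~\ref{lm:act}, the expected number of insertions into all structures is thus $O(\mu)$. By Lemma~\ref{lm:ds}, the expected total time is $O(\mu\log\mu)=O(\mu\log n)$.

We keep a label and a vertex list for each component of the given graph. When $x$ and $y$ become disconnected, an alternating search finds the part with fewer darts, counting the loops. If this part has more than half of the vertices, we obtain the other part from the list, at no greater asymptotic cost. We then relabel and report the light part. By Lemma~\ref{lm:half}, applied to the original darts, this takes $O(\mu\log n)$ time overall.

No output depends on the colors. A sequence of deletions chosen from the outputs is therefore independent of the weights, as the analysis requires.
\end{proof}

For (T2), partition the children of each input node according to the components containing their representatives. Call the classes \emph{groups}. An inner node is free exactly when it is alone in its group. For each species, we list the non-root nodes that it represents. When a light part $A$ is reported, we go through the nodes represented by species in $A$ and move each to a new group, creating one new group for each old group encountered. We then check the groups involved for singletons, and queue the nodes that have just become free. Each species lies in a light part at most $\log n$ times, so the total cost is $O(\MP\log n)$. Together with Theorems \ref{thm:correct} and~\ref{thm:dec}, this proves our main theorem.

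\begin{theorem}\label{thm:main}
There is a Las Vegas algorithm that, given any profile $\P$ on $n$ species, returns a tree displaying every member of $\P$ or correctly reports that none exists, in $O(\MP\log n)$ expected time.
\end{theorem}

\section{Dense Profiles}\label{sec:dense}

When $\MP$ is much larger than $n$, we can afford to visit the species of each light part, but not everything attached to them. The next lemma lets us visit little more than what the division separates. Write $\partial A$ for the set of edges with exactly one end in $A$. In this section $\eps\in(0,1]$ is fixed, and implied constants may depend on it.

\begin{lemma}\label{lm:cut}
A loopless multigraph on $[n]$, initially without edges, can be maintained with $O(n)$ expected setup time and $O(1)$ expected amortized time per edge insertion or deletion, so that $\partial A$ can be listed in $O(|A|n^{\eps}+|\partial A|)$ expected time for any nonempty $A\subseteq[n]$. Each operation may depend on the earlier outputs.
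\end{lemma}

\begin{proof}
Assume first that the operations are fixed in advance. Let $d=\lceil n^\eps\rceil$. We describe the structure for a vertex set $V\subseteq[n]$. A hash table merges parallel edges, so we work with the underlying simple graph, each of whose edges carries the list of its copies. If $|V|\le d$, adjacency lists suffice.

Otherwise, put $V$ in random order, and let $V'$ consist of its first $\lceil|V|/d\rceil$ vertices. The \emph{leader} $\ell(v)$ of $v$ is the first vertex among $v$ and its neighbors. We say that $v$ is \emph{covered} if $\ell(v)\in V'$. An edge with an uncovered end is \emph{retained}. For every other edge $uv$ with $\ell(u)\ne\ell(v)$, we store a copy of $\ell(u)\ell(v)$, the \emph{image} of $uv$, in a recursive structure on $V'$. Each vertex lists its edges, its retained edges, and the vertices that it leads.

The recursion has $O(1/\eps)$ levels, with independent random choices. The operations that reach a level do not depend on the choices made at that level or below. It therefore suffices to bound the work at one level, and to show that the expected number of updates and the expected output size grow by at most a constant factor from one level to the next.

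Suppose an edge $uv$ appears or disappears, and $u$ has $g$ other neighbors. Then $\ell(u)$ changes only if $v$ comes first among $g+2$ vertices, which has probability $1/(g+2)$. In that case we recompute $\ell(u)$ and reclassify the other edges at $u$. This takes $O(g+1)$ time and at most $2g$ recursive updates. The same applies to $v$. In expectation, an update thus costs $O(1)$ time and at most five recursive updates.

Consider a query $A$. Let $c$ be the number of edges of the simple graph in $\partial A$, and let $c_v$ be the number of these at $v$. Call $v$ \emph{stray} if exactly one of $v$ and $\ell(v)$ lies in $A$. We find the strays by examining, for each vertex of $A$, its leader and the vertices it leads. This takes time linear in $|A|$ plus the number of strays. We then test three kinds of edges for membership in $\partial A$: the edges at strays, the retained edges at vertices of $A$, and the edges whose images are returned by a recursive query on $A\cap V'$. An edge that is not retained and has no stray end belongs to $\partial A$ exactly when it has an image that is returned. So all of $\partial A$ is found.

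A vertex $v$ with $g$ neighbors is stray with probability $c_v/(g+1)$. The expected number of strays, and of edges at strays, is therefore at most $\sum_v c_v=2c$. It follows that the recursive query returns at most $3c$ images in expectation. A retained edge at $A$ lies in $\partial A$ or has an uncovered end in $A$. A vertex with $g$ neighbors is uncovered with probability at most $(1-1/d)^g$, and $g(1-1/d)^g\le d$. So the expected work at this level is $O(d|A|+c)$, as required.

At the top level, we radix sort the edges found, in base $d$, and output the copies of each in order of insertion. Sorting takes $O(d+c)$ time. The output is then independent of the random choices, which removes our initial assumption.
\end{proof}

We apply the lemma to both tasks. For (T1), we use Thorup's certificate \cite{Thorup} and the sampling argument of Karger, Klein, and Tarjan \cite{KKT}. Aamand et al.\ \cite{Aamand} have a stronger time bound for this task; we include the following short argument because it never errs.

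\begin{lemma}\label{lm:densecon}
For a simple graph with $n$ vertices and $m$ edges, and any fixed sequence of deletions, (T1) can be carried out in $O(m+n^{1+\eps})$ expected total time.
\end{lemma}

\begin{proof}
The deterministic structure of Holm et al.\ \cite{HDT} maintains a spanning forest of an initially edgeless graph on $n$ vertices, under insertions and deletions, in $O(\log^2 n)$ amortized time per update. When a component is divided, an alternating search in this forest finds the light part in time linear in its size.

Sample each edge independently with probability $p=1/\lceil\log n\rceil^2$, and let $R$ be the graph of the sampled edges still present. The \emph{certificate} consists of $R$ and all present edges that join different components of $R$. It has the same components as the whole graph. We keep $R$ and the certificate in two copies of the structure of \cite{HDT}. The remaining edges go into the structure of Lemma~\ref{lm:cut}, with parameter $\eps/2$.

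To delete $e$, we first remove it from $R$, if it is there. If this divides a component of $R$, with light part $A$, we list the stored edges in $\partial A$ and move them to the certificate. We then remove $e$ from the certificate or from the structure of Lemma~\ref{lm:cut}, whichever holds it, and report any division of the certificate.

To count the edges that enter the certificate, reveal the sample in reverse order of deletion, beginning with the edges that are never deleted. Call an edge \emph{useful} if its ends are not connected by the sampled edges revealed before it. Those edges are present for as long as it is, so every unsampled edge that enters the certificate is useful. Each useful edge is sampled with probability $p$, given the past, and at most $n-1$ useful edges are sampled. Hence the expected number of useful edges is at most $n/p$.

The two forests thus cost $O((pm+n/p)\log^2 n)=O(m+n\log^4 n)$ expected time. The light parts have total size $O(n\log n)$, so the structure of Lemma~\ref{lm:cut} costs $O(m+n^{1+\eps/2}\log n)$.
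\end{proof}

\begin{theorem}\label{thm:dense}
Suppose every node of $\P$ has at most $\Delta\ge2$ children. For every fixed $\eps>0$, there is a Las Vegas algorithm that solves the tree compatibility problem for $\P$ in $O(\MP\log\Delta+n^{1+\eps})$ expected time.
\end{theorem}

\begin{proof}
We may assume $\eps\le1$. We run \Release, using Lemma~\ref{lm:densecon} for (T1). After each division, we sort the newly free nodes by a fixed numbering before queueing them. The sequence of deletions then depends on $\P$ alone. There are fewer than $n$ divisions, so radix sorting in base $\lceil\MP^{\eps/2}\rceil$ takes $O(\MP+n\MP^{\eps/2})$ time overall. This is $O(n^{1+\eps}+\MP)$ if $\MP\le n^2$, and $O(\MP)$ otherwise.

For (T2), put the children of each input node in random order, and call the first member of a group its \emph{center}. For every other member $u$ of a group with center $z$, store an edge $\rho(u)\rho(z)$ in a separate copy of the structure of Lemma~\ref{lm:cut}, with parameter $\eps/2$. When a light part $A$ is reported, $\partial A$ identifies exactly the nodes that have been separated from their centers. The nodes that leave a given group form a new group. We find its center, replace the edges of its members, and check both groups for being singletons. This takes $O(1)$ time and updates per separated node.

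The group of a node $u$ runs through a chain $S_0\supset S_1\supset\cdots$ that is independent of the random order, with $|S_0|\le\Delta$. At step $i$, its center changes with probability $(|S_{i-1}|-|S_i|)/|S_{i-1}|$. These probabilities sum to at most $1+1/2+\dots+1/\Delta$. So there are $O(\MP\log\Delta)$ updates and listed edges in expectation. The queries cost a further $O(n^{1+\eps/2}\log n)$.
\end{proof}

\section{Discussion}\label{sec:disc}

We have assumed that species are numbered from $1$ to $n$. If their names come instead from an ordered set and can only be compared, a balanced search tree numbers them in $O(\MP\log n)$ time, so Theorem~\ref{thm:main} still holds. In that setting it is optimal, by the standard convexity argument of Dobkin and Lipton \cite{DL}.

\begin{theorem}\label{thm:lower}
Suppose species names are real numbers accessible only through comparisons. For all integers $q\ge r\ge3$, every Las Vegas algorithm for tree compatibility makes $\Omega(q\log r)$ expected comparisons on some profile of binary trees with $\MP=\Theta(q)$ and $n=\Theta(r)$.
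\end{theorem}

\begin{proof}
Fix a binary tree $T_0$ on $\{-1,0,1,\dots,r\}$ in which $\{0,1,\dots,r\}$ is a cluster. For $i\in[q]$, let $T_i$ be the tree on $\{-1,0,a_i\}$ with cluster $\{-1,a_i\}$, where $a_i$ is a real number between $1$ and $r$. If some $a_i$ is an integer, then $T_0$ groups it with $0$ and $T_i$ groups it with $-1$, so the profile is incompatible. Otherwise, replacing leaf $-1$ of $T_0$ by a tree on $\{-1,a_1,\dots,a_q\}$ shows that it is compatible.

Draw each $a_i$ uniformly from $\{3/2,5/2,\dots,r-1/2\}$, and fix the random bits of the algorithm. The real vectors $(a_1,\dots,a_q)$ that produce a given sequence of comparison outcomes form a convex set. The segment between any two distinct vectors that we may draw contains a vector with an integer coordinate. Our $(r-1)^q$ vectors therefore reach distinct leaves of a ternary decision tree, whose average depth is at least $q\log_3(r-1)$. Averaging over the random bits finishes the proof.
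\end{proof}

This lower bound reflects the cost of matching names, and says nothing about numbered species. For those, the natural goal is $O(\MP)$ time on every profile. We reach it only for bounded degree and $\MP\ge n^{1+\eps}$. A faster connectivity structure alone would not close the gap: on a sparse profile with a balanced supertree, our method for (T2) takes $\Theta(\MP\log n)$ time by itself. It also remains open whether $O(\MP\log n)$ can be achieved deterministically. Our analysis depends on the deletions being independent of the colors, and we know of no deterministic bound for general profiles below $O(\MP\log^2\MP/\log\log\MP)$.

\end{document}
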